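\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\title{Near-Optimal Distance Labeling for String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A string graph is the intersection graph of curves in the plane. The class contains permutation graphs, planar graphs, and the intersection graphs of segments, disks and arbitrary convex sets. We study how many bits must be stored at each vertex of such a graph so that the distance between two vertices can be read from their two labels alone.

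Exact distances need $\Omega(n)$ bits. For additive error 2, de Berg, Jansen, and Lamme obtained labels of $\Ot(n^{2/3})$ bits, and Filtser, Karol, Le, and Lehner improved this to $\Ot(\sqrt{n})$. The known lower bound, inherited from planar graphs, is $\Omega(n^{1/3})$. We show that $\Ot(n^{1/3})$ bits suffice for additive error 2 in every string graph. More generally, for every $c\ge 2$ the optimal size for additive error $c$ is $(n/c)^{1/3}$, up to polylogarithmic factors. Up to such factors, the recent exact labels of size $\Ot(n^{1/3})$ for planar graphs are a special case.
\end{abstract}

\section{Introduction}

A family of objects in the plane defines an intersection graph, with a vertex for each object and an edge for each pair of objects that meet. Much of the literature fixes a shape, such as intervals, segments between two parallel lines, or disks, and then exploits the geometry of that shape.

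In this paper we assume only that the objects are path-connected. The resulting graphs are the \emph{string graphs}, so called because every object can be replaced by a curve. They can be dense, they contain every planar graph and every split graph, and two of the curves may cross any number of times. We ask how well the distances in such a graph can be distributed among its vertices.

\paragraph{Informative labeling schemes.}
A labeling scheme, in the sense of Peleg~\cite{Peleg05}, gives every vertex a bitstring called its label. A query about two vertices must be answered from their labels, with no access to the graph. The size of the scheme is the length of the longest label. All graphs in this paper are unweighted and undirected, $n$ is the number of vertices, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

\paragraph{Distance labelings.}
Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR04} showed that exact distances need $\Theta(n)$ bits in general graphs and $\Theta(\log^2 n)$ bits in trees. For planar graphs they proved a lower bound of $\Omega(n^{1/3})$ and an upper bound of $\Ot(\sqrt n)$. This gap stood for over twenty years. After Rotbart and Weimann~\cite{RW26} treated the vertices of a single face, Alstrup and Jensen~\cite{AJ26} and, independently, Rotbart and Adjiashvili~\cite{RA26} obtained exact labels of size $\Ot(n^{1/3})$ for all planar graphs.

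\paragraph{Distance labeling for string graphs.}
The simplest geometric classes are well understood. The optimal size is $3\log n\pm\Oh(\log\log n)$ for interval graphs, by He and Wu~\cite{HW24}, and for permutation graphs, by Gawrychowski and Janczewski~\cite{GJ25}. The latter paper closes by asking for generalisations. For the whole class of string graphs, exact labels need $\Omega(n)$ bits, so some error has to be allowed. A scheme has \emph{additive error} $c$ if its answer always lies between $d(u,v)$ and $d(u,v)+c$.

De Berg, Jansen, and Lamme~\cite{BJL25} showed that string graphs have balanced separators made of $\Ot(n^{2/3})$ stars. Filtser, Karol, Le, and Lehner~\cite{FKLL26} reduced this to $\Ot(\sqrt n)$ stars, in every class that excludes an induced minor. Storing the distances to the centres of the stars gives labels of size $\Ot(\sqrt n)$ with additive error 2. To our knowledge, nothing shorter was known for any constant error. Better separators cannot help, since the square grid needs $\Omega(\sqrt n)$ stars. Our main result determines the right exponent.

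\begin{theorem}\label{Th:Main}
String graphs on $n$ vertices have a distance labeling scheme with additive error 2 and labels of $\Ot(n^{1/3})$ bits. More generally, for every integer $2\le c\le n$, additive error $c$ can be achieved with $\Ot((n/c)^{1/3})$ bits and requires $\Omega((n/c)^{1/3})$ bits. The decoder runs in time near-linear in the length of the labels.
\end{theorem}

The lower bound holds for planar graphs. These are intersection graphs of disks~\cite{Koebe36} and of segments~\cite{CG09}, so the theorem is also tight for disks, pseudo-disks, segments and convex sets. Storing all the labels gives a distance oracle with additive error 2, space $\Ot(n^{4/3})$ and query time $\Ot(n^{1/3})$. The separators of~\cite{FKLL26} give space $\Ot(n^{3/2})$ and query time $\Ot(\sqrt n)$.

\paragraph{On the additive error.}
Error 2 is small enough to recover the planar result. If every edge of a planar graph is replaced by a path of length three, an estimate with error 2 determines the original distance exactly. On the other hand, the error cannot be removed even for straight segments. We observe in Section~\ref{Sec:Lower} that exact labels need $\Omega(\sqrt n)$ bits already for circle graphs, which generalise permutation graphs by replacing the two parallel lines with a circle. The only additive error that remains open for string graphs is $c=1$.

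\paragraph{Related works.}
Aronov, de Berg, and Theocharous~\cite{ABT24} used separators made of cliques to build a distance oracle with additive error 1 for geodesic disks. Davies~\cite{Davies25} and Chang, Conroy, Tan, and Zheng~\cite{CCTZ25} proved that every string graph is quasi-isometric to a planar graph. Their results change distances by a constant factor, so they do not reduce our problem to the planar one. Thorup~\cite{Thorup04} gave polylogarithmic labels for reachability and approximate distances in directed planar graphs, and we use his layering below.

\section{Overview and organisation}

Section~\ref{Sec:Prelim} contains definitions and a separator lemma. Section~\ref{Sec:Log} gives a scheme with error $\Oh(\log n)$, together with the trade-off for larger errors. Section~\ref{Sec:Two} brings the error down to 2.

As in the planar schemes~\cite{AJ26,RA26}, every vertex stores its distances to $n/B$ landmarks. This leaves the pairs whose shortest path crosses one of a few separator paths of length at most $B$. The distances from a vertex to such a path, measured on one side of it, form its \emph{profile}. We need the minimum of the sum of two profiles, using $\Ot(\sqrt B)$ bits for each. Then $B=n^{2/3}$ balances the two costs.

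In a planar graph, the difference of two profiles from the same side changes direction at most twice. The planar schemes rely on this to split a family of profiles at a pivot with no loss, and to bound the number of distinct profiles. Both steps fail for strings. Two crossing paths need not share a vertex, so profiles carry noise of constant amplitude. Their differences can change direction at every step, and there can be exponentially many of them. We replace the pivot step by an operation that is defined for all profiles and never amplifies the noise, and we replace the bound on the number of profiles by a piecewise approximation. The recursion that combines these steps, and its potential function, follow~\cite{AJ26,RA26}. Each of its $\Oh(\log n)$ levels loses a constant.

The main new idea is how to remove this accumulated loss. The recursion groups the vertices into \emph{cells}. Our operations are non-expansive, so each cell defines a potential on the vertices on both sides of the separator, including those that are not in the cell. We prove that for every pair $u,v$ there is a common cell whose potential grows at almost unit speed along a lift of the \emph{true} shortest path, with total deficit $\Oh(\log n)$. Walks of this kind behave much like directed paths in a reachability problem. Thorup's layering then gives $\Oh(\log n)$ walks per member of the cell that intercept all of them. On each such walk, the potential predicts the relevant distances up to $\Oh(\log n)$, so a vertex can store one exact distance for every possible value. The final estimate passes through a neighbour of the true shortest path, and so its error is at most 2.

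\section{Preliminaries}\label{Sec:Prelim}

\paragraph{String graphs.}
We use the standard combinatorial description of string graphs, see~\cite{Lee17}. There is a finite plane graph $H$, the \emph{host}, whose vertices we call \emph{points}. Every vertex $v$ of the string graph has a \emph{region} $R_v$, a nonempty set of points that induces a connected subgraph of $H$. Two vertices are adjacent exactly when their regions intersect. Points that lie in no region can be deleted.

The input graph is $G$ and its distance function is $d$. We assume that $G$ is connected; otherwise we add the number of the component to each label. A walk may stay at a vertex for a step. Two walks \emph{touch} if a vertex of one is equal or adjacent to a vertex of the other. A vertex \emph{meets} a walk in the host if its region contains a point of that walk.

\paragraph{Barriers.}
Let $Q=(q_0,\ldots,q_k)$ be a shortest path in $G$. A \emph{spine} of $Q$ is a simple path $\gamma$ in $H$ that is a concatenation $\gamma_0\gamma_1\cdots\gamma_k$, where $\gamma_i$ lies in $R_{q_i}$ and starts where $\gamma_{i-1}$ ends. A part $\gamma_i$ may be a single point. We call $(Q,\gamma)$ a \emph{barrier} of length $k$.

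Any point of $R_{q_0}$ is joined to any point of $R_{q_k}$ by a spine. Indeed, take a shortest walk of the form $\gamma_0\cdots\gamma_k$ between them. If a point occurred twice, in $\gamma_i$ and $\gamma_j$, then $|i-j|\le 1$ because $Q$ is a shortest path, and the walk could be shortened.

\paragraph{Separators.}
The following lemma replaces the fundamental cycles of Lipton and Tarjan~\cite{LT79}. The walks in it may cross each other freely. The proof is a coning argument modulo 2, in the style of Gromov~\cite{Gromov10}.

\begin{lemma}\label{Lem:Sep}
Let $F$ be a string graph with a connected host, and let $U$ be a set of its vertices. Fix a point $o$ and, for every point $p$, a walk $\gamma^p$ from $o$ to $p$ in the host. We can assign $\Oh(\log |U|)$ points to each vertex of $U$ so that the following holds. Every walk in $F$ between distinct $u,v\in U$ has a vertex that meets $\gamma^p$, for some $p$ assigned to both $u$ and $v$.
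\end{lemma}

\begin{proof}
We find at most three points such that, after deleting the vertices that meet their walks, every component of $F$ has at most $|U|/2$ vertices of $U$. This suffices. We assign these points to all of $U$, and for each component we recurse with the same graph $F$ and the part of $U$ in that component. Consider the last call that contains both $u$ and $v$. There, one of them is deleted or they end up in different components.

If there are at most three points, take all of them. Otherwise, add edges to make the host a triangulation of the sphere. For each vertex of $U$, put a unit weight on a face incident to a point of its region. Sets are now added modulo 2. For an edge $e=pq$, the edge set $C_e=\gamma^p+e+\gamma^q$ has all degrees even, so it is the boundary of exactly two sets of faces, which are complementary. Let $S_e$ be one of them with weight at most $|U|/2$.

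If a face $\Delta$ has edges $e_1,e_2,e_3$, then $C_{e_1}+C_{e_2}+C_{e_3}$ is the boundary of $\Delta$. Hence $S_{e_1}+S_{e_2}+S_{e_3}$ is $\{\Delta\}$ or its complement. The sum of these sets over all faces is empty, since each edge lies on two faces. So for some $\Delta$ we get the complement, and then every other face belongs to some $S_{e_i}$. We choose the three corners of this $\Delta$.

The regions of a remaining component form a connected set of points that avoids the three walks. The faces incident to these points are different from $\Delta$, and no $C_{e_i}$ separates two of them. They therefore lie in a single $S_{e_i}$, and have weight at most $|U|/2$.
\end{proof}

\section{Scheme with Error $\Oh(\log n)$}\label{Sec:Log}

\subsection{Sheets}

We first shorten the separators by Baker's layering~\cite{Baker94}, as in~\cite{AJ26,RA26}.

\begin{lemma}\label{Lem:Barriers}
For every integer $B\ge2$ we can choose at most $n/B$ vertices, called landmarks, and assign to each vertex $\Oh(\log n)$ barriers of length at most $B$, so that the following holds. Every path between distinct $u,v$ contains a landmark, or has a vertex that meets the spine of a barrier assigned to both $u$ and $v$.
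\end{lemma}

\begin{proof}
Fix a vertex $r$ and a point $o\in R_r$. Layer $i$ consists of the vertices at distance $i$ from $r$. Group the layers by their number modulo $B$, and let the landmarks be the vertices of the smallest group. A \emph{slab} is a maximal run of consecutive layers outside this group. It has at most $B-1$ layers, and a path with no landmark stays in one slab.

For each point $p$, take a shortest path $(q_0,q_1,\ldots)$ from $r$ to a vertex whose region contains $p$, and a spine $\gamma^p$ of it from $o$ to $p$. Apply Lemma~\ref{Lem:Sep} with $U=V(G)$. A vertex of a slab can meet the part $\gamma^p_i$ only if layer $i$ is in the slab or next to it. So, for each point $p$ assigned to a non-landmark $u$, we assign to $u$ the barrier formed by these at most $B+1$ indices, if there are any.
\end{proof}

Fix a barrier $(Q,\gamma)$ with $Q=(q_0,\ldots,q_k)$. Prolong the curve $\gamma$ slightly beyond its ends. Every host edge with exactly one endpoint on $\gamma$ then reaches it from the left or from the right. For a side $\sigma$, let $H^\sigma$ be obtained from $H$ by deleting the edges that reach $\gamma$ from the other side, and the edges outside $\gamma$ with both endpoints on it. In $H^\sigma$, the path $\gamma$ runs along the boundary of a face.

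We define a string graph with host $H^\sigma$. For each vertex $w$ of $G$, every component of $H^\sigma[R_w]$ is a vertex, called a \emph{piece} of $w$. There are also $k+1$ \emph{seam} vertices $s_0,\ldots,s_k$, with regions $\gamma_0,\ldots,\gamma_k$. The \emph{sheet} $G^\sigma$ is the subgraph induced by the vertices within distance $n$ of the seam. It is connected and has diameter at most $3n$. We write $d_\sigma$ for its distances.

Let $\pi$ map each piece of $w$ to $w$, and $s_i$ to $q_i$. Then $\pi$ maps walks of the sheet to walks of $G$. If $u$ does not meet $\gamma$, it has a single piece, which we call $u^\sigma$. Otherwise, $u^\sigma$ is a fixed piece of $u$ that meets $\gamma$.

\begin{property}\label{Prop:Lift}
Let $(u=w_0,\ldots,w_m=v)$ be a shortest path with a vertex that meets $\gamma$. There are sides $\sigma,\sigma'$ and walks
\[
(u^\sigma=x_0,\ldots,x_t,s_i)\ \text{ in } G^\sigma,
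\qquad
(s_i,\ldots,s_{i'},y_{t'},\ldots,y_m=v^{\sigma'})\ \text{ in } G^{\sigma'},
\]
of total length at most $d(u,v)+4$. Here $x_j$ and $y_j$ are pieces of $w_j$, and the second walk goes straight along the seam from $s_i$ to $s_{i'}$.
\end{property}

\begin{proof}
Let $w_t$ and $w_{t'}$ be the first and last vertices that meet $\gamma$. If $t=0$, take any side $\sigma$ and $x_0=u^\sigma$. Otherwise, walk inside $R_{w_t}$ from a point of $R_{w_{t-1}}$ until $\gamma$ is first reached. Let $\sigma$ be the side of arrival, $x_t$ the piece containing this walk, and $x_j=w_j^\sigma$ for $j<t$. In both cases $x_t$ is adjacent to some $s_i$. Define $\sigma'$, $i'$ and the pieces $y_j$ in the same way, starting from $v$. Then $|i-i'|=d(q_i,q_{i'})\le t'-t+2$, which gives the bound.
\end{proof}

For every ordered pair $(u,v)$ of distinct vertices, fix a shortest path $P_{uv}$. If it has no landmark, fix a barrier given by Lemma~\ref{Lem:Barriers}, and sides and walks given by Property~\ref{Prop:Lift}. The barrier together with $\sigma,\sigma'$ is the \emph{type} of the pair. Each vertex belongs to pairs of $\Oh(\log n)$ types.

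The next property is an approximate form of the planar crossing argument of Li and Parter~\cite{LP19}.

\begin{property}\label{Prop:Cross}
Let $x,x'$ be vertices of $G^\sigma$, and let $h(i)=d_\sigma(x,s_i)-d_\sigma(x',s_i)$. If $i_1<i_2<i_3<i_4$, then $\min(h(i_2),h(i_4))\le\max(h(i_1),h(i_3))+2$.
\end{property}

\begin{proof}
Take shortest paths from $x$ to $s_{i_1},s_{i_3}$ and from $x'$ to $s_{i_2},s_{i_4}$. Their regions form two connected sets of points. These sets contain, alternately, the first points of $\gamma_{i_1},\ldots,\gamma_{i_4}$, which lie in this order on a face. By planarity the sets intersect. So the path from $x$ to some $s_i$, $i\in\{i_1,i_3\}$, touches the path from $x'$ to some $s_j$, $j\in\{i_2,i_4\}$. Exchanging their ends gives $d_\sigma(x,s_j)+d_\sigma(x',s_i)\le d_\sigma(x,s_i)+d_\sigma(x',s_j)+2$, that is, $h(j)\le h(i)+2$.
\end{proof}

\subsection{Properties of Profiles}

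A \emph{profile} of length $\ell$ is a function $f:\{0,\ldots,\ell\}\to\mathbb Z$ whose consecutive values differ by exactly 1. Put
\[
M(f,g)=\min_j\,(f(j)+g(j)).
\]
A map from profiles to profiles or to integers is \emph{non-expansive} if it does not increase distances in the maximum norm.

Fix $\eps=8$. A sequence $h$ has a \emph{peak} in an interval if the interval contains $i<j<l$ with $h(j)>\max(h(i),h(l))+\eps$. It \emph{oscillates} if there are $i_1<i_2<i_3<i_4$ with
\[
\min(h(i_2),h(i_4))>\max(h(i_1),h(i_3))+\eps,
\]
or if the same holds for $-h$. A list of profiles is \emph{tame} if no difference of two members oscillates. Lists may have repetitions, and a member always means one occurrence. Profiles $g$ and $p$ \emph{conflict} if $g-p$ or $p-g$ has a peak. All these notions are preserved when the order of positions is reversed. We write $\bar f$ for the reversal of $f$.

\begin{property}\label{Prop:OnePeak}
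A sequence that does not oscillate cannot have a peak in both $[0,t]$ and $[t,\ell]$.
\end{property}

\begin{proof}
Let $(i,j,l)$ and $(i',j',l')$ be such peaks of $h$. If $h(j)\le h(j')$, then $h$ oscillates at $i,j,l,j'$. Otherwise it oscillates at $j,i',j',l'$.
\end{proof}

For a sequence $F$, let $F^{\to}(j)=\min_{i\le j}F(i)$ and $F^{\leftarrow}(j)=\min_{i\ge j}F(i)$.

\begin{property}\label{Prop:Minima}
Let $h=F_1-F_2$, $h_1=F_1^{\to}-F_2^{\to}$ and $h_2=F_1^{\leftarrow}-F_2^{\leftarrow}$, and suppose that $h$ does not oscillate. Then neither $h_1$ nor $h_2$ oscillates. At most one of them has a peak, and only if $h$ has a peak.
\end{property}

\begin{proof}
The number $\min(a,b)-\min(a',b')$ always lies between $a-a'$ and $b-b'$. Thus $h_1(0)=h(0)$, and $h_1(j)$ lies between $h_1(j-1)$ and $h(j)$.

Let $i_1<i_2<\cdots$ be the positions of a peak or an oscillation of $h_1$, so that they are alternately high and low, and put $i_0=-1$. For a high position $i_r$, let $t_r$ be the first position in $(i_{r-1},i_r]$ with $h_1(t_r)\ge h_1(i_r)$. Then $t_r=0$ or $h_1(t_r-1)<h_1(t_r)$, and in both cases $h(t_r)\ge h_1(i_r)$. For a low position we similarly get $t_r\in(i_{r-1},i_r]$ with $h(t_r)\le h_1(i_r)$. So an oscillation of $h_1$ gives an oscillation of $h$, and a peak of $h_1$ in $[0,t]$ gives a peak of $h$ in $[0,t]$. The mirror statements hold for $h_2$.

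Suppose that both $h_1$ and $h_2$ have a peak. Let $t$ minimise $F_1$ and let $t'$ minimise $F_2$. By reversing, we may assume $t\le t'$. On $[t,\ell]$ the sequence $F_1^{\to}$ is constant, so $h_1$ is non-decreasing there, and hence $h_1$ has a peak in $[0,t]$. On $[0,t]$ the sequence $h_2$ is constant, so it has a peak in $[t,\ell]$. Then $h$ has a peak in both intervals, contradicting Property~\ref{Prop:OnePeak}.
\end{proof}

We now define the pivot operation. Let $p$ be a profile, and let $\kappa(j)$ be the number of descents among its first $j$ steps. For arbitrary profiles $f,g$ of the same length $\ell$, set
\[
T_pf(\kappa(j))=(f+p)^{\to}(j)+\kappa(j),
\qquad
T'_pg(\kappa(j))=(g-p)^{\leftarrow}(j)-\kappa(j).
\]
At an ascent of $p$, the sequence $f+p$ does not fall and $g-p$ does not rise, so both running minima stay the same. Hence the definition is consistent. The values of $f+p$ all have one parity, as do those of $g-p$. So at a descent of $p$, the first running minimum falls by 0 or 2 and the second rises by 0 or 2. Therefore $T_pf$ and $T'_pg$ are profiles of length $\kappa(\ell)$. Both maps are non-expansive, and
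\begin{equation}\label{Eq:Down}
T_pf(\kappa(j))+T'_pg(\kappa(j))\le f(j)+g(j)\qquad\text{for all } f,g,j.
\end{equation}

\begin{property}\label{Prop:Loss}
If $g$ does not conflict with $p$ and $g(\ell)-g(0)\ge p(\ell)-p(0)$, then $M(T_pf,T'_pg)\ge M(f,g)-2\eps$ for every $f$.
\end{property}

\begin{proof}
Let $h=g-p$. Suppose that $h(i)>h(j)+2\eps$ for some $i<j$. As neither $h$ nor $-h$ has a peak, $h(0)\ge h(i)-\eps$ and $h(\ell)\le h(j)+\eps$. Then $h(\ell)<h(0)$, contrary to the assumption. So there are no such $i,j$, and
\[
M(T_pf,T'_pg)=\min_{i\le j}\,(f(i)+p(i)+h(j))\ge M(f,g)-2\eps.\qedhere
\]
\end{proof}

An \emph{anchor} is a pair $(J,p)$ of an interval of positions and a profile. It \emph{fits} a profile $g$ if the values of $g-p$ on $J$ differ by at most $2\eps$.

\begin{lemma}\label{Lem:Anchors}
For a tame list of profiles of length $\ell$, there is a set of $\Oh((\ell+1)^9)$ anchors with the following property. For every member $g$, the positions are covered by the intervals of $\Oh((\ell+1)^{1/3})$ of these anchors that fit $g$.
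\end{lemma}

\begin{proof}
For $\ell\le1$ one anchor suffices. Otherwise, start from $[0,\ell]$ and recursively divide each interval of length $l\ge2$ into at most eight intervals of length at most $\lceil l/8\rceil$, with consecutive ones sharing an endpoint. The resulting tree has $\Oh(\ell)$ intervals and depth at most $\lceil\log_8\ell\rceil$. For each inner interval, group the members by their increments over its children. There are at most $(\ell+1)^8$ groups. Choose a representative $p$ of each group, and create the anchors $(J,p)$ for all children $J$.

To cover an inner interval for $g$, let $p$ represent its group. Then $g-p$ has the same value at all endpoints of the children. If $(J,p)$ does not fit $g$, then $g-p$ or $p-g$ has a peak in $J$. By Property~\ref{Prop:OnePeak} this happens for at most two children, and it never happens for a child of length 1. We recurse into those children and use the anchors of the others. This takes $\Oh(2^{\log_8\ell})=\Oh(\ell^{1/3})$ anchors.
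\end{proof}

\subsection{Cells}

Let $X,Y$ be lists of profiles of a common length. A \emph{cell} $\tau$ consists of sublists $X_\tau\subseteq X$ and $Y_\tau\subseteq Y$, and two non-expansive integer-valued maps $\alpha_\tau,\beta_\tau$. These maps are defined on \emph{all} profiles of that length. The cell \emph{covers} a position $j$ if
\[
\alpha_\tau(f)+\beta_\tau(g)\le f(j)+g(j)\qquad\text{for all profiles } f,g.
\]

\begin{lemma}\label{Lem:Cells}
Let $X,Y$ be tame lists with $N$ profiles of length $\ell_0$ each, and let $\lam=4+\lceil\log_{4/3}((\ell_0+1)N^2)\rceil$. There is a family of cells such that:
\begin{enumerate}
\item[(a)] $\alpha_\tau(f)+\beta_\tau(g)\ge M(f,g)-2\eps(\lam+1)$ whenever $f\in X_\tau$ and $g\in Y_\tau$;
\item[(b)] for all $f\in X$, $g\in Y$ and every position $j$, some cell contains $f$ and $g$ and covers $j$;
\item[(c)] $\sum_\tau(|X_\tau|+|Y_\tau|)=\Oh(N\sqrt{\ell_0+1}\,\lam^{57})$.
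\end{enumerate}
Moreover, $|\alpha_\tau(f)|$ and $|\beta_\tau(f)|$ are at most $\|f\|_\infty+\Oh(\lam\ell_0)$.
\end{lemma}

\begin{proof}
Let $K=8\lam^{112}$. For a list $Y$, let $S(Y)$ be the number of ordered pairs of members whose difference has a peak.

\emph{The recursion.} A node holds two nonempty tame lists $X,Y$ of profiles of a common length $\ell$. One of the lists is \emph{active}. We state the rules for an active $Y$; the other case is symmetric. Pivots and anchor profiles are shifted to start at 0. An anchor $(J,p)$ that fits some members of $Y$ defines a cell of the node, which contains these members and all of $X$, and has
\[
\alpha(f)=\min_{j\in J}\,(f(j)+p(j)),\qquad\beta(g)=\min_{j\in J}\,(g(j)-p(j)).
\]
This cell covers every position of $J$. Evaluating at the minimiser of $f+p$ shows that its members satisfy $\alpha(f)+\beta(g)\ge M(f,g)-2\eps$. Anchors that fit members of $X$ define cells symmetrically. We apply the first of the following rules whose condition holds, and omit children with an empty list.

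\begin{enumerate}
\item \emph{Leaf.} Suppose that $\max(|X|,|Y|)\ge\ell^9\min(|X|,|Y|)$, which always holds for $\ell\le1$. Apply Lemma~\ref{Lem:Anchors} to the longer list. For each anchor, create a cell with the members that use it and the whole other list. These cells have total size $\Oh((\ell+1)^{1/3}(|X|+|Y|))$.

\item \emph{Cut.} Suppose that $K\,S(Y)>\lam|Y|^2$. The two \emph{main} children are obtained by restricting all profiles to $[0,\lfloor\ell/2\rfloor]$ and to $[\lfloor\ell/2\rfloor,\ell]$.

\item \emph{Pivot.} Otherwise, sort $Y$ by $g(\ell)-g(0)$ and consider the $\lceil|Y|/\lam\rceil$ members that follow the first $\lfloor|Y|/2\rfloor$. There are at most $2S(Y)$ ordered conflicting pairs, so one of these members, $p$, conflicts with at most $2\lam S(Y)/|Y|\le2\lam^2|Y|/K$ members. Let $Z$ list the members in conflict with $p$. Let $Y^-$ and $Y^+$ list the remaining members before and after $p$. Each of these two lists has size at most $(1/2+1/\lam)|Y|$. Create the cell of the anchor $([0,\ell],p)$, containing $p$ and all of $X$. The two \emph{main} children are $(T_pX,T'_pY^+)$ and $(T_{\bar p}\bar X,T'_{\bar p}\bar Y^-)$, where the maps are applied to each member. There is also a \emph{side} child $(X,Z)$.
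\end{enumerate}
In a main child the other list becomes active, and in a side child the active list stays the same. The lengths of the two main children add up to $\ell$. By Properties~\ref{Prop:OnePeak} and~\ref{Prop:Minima}, all children are tame, and for each of the two lists the values of $S$ in the main children add up to at most its value in the parent. Each step multiplies $\ell|X||Y|$ by at most $3/4$, so the depth is at most $\lam$.

\emph{Correctness.} We turn a cell of a node into a cell of the root. Its members are replaced by their originals, and $\alpha,\beta$ are composed with the restrictions, reversals and pivot maps on the way from the root. These maps are non-expansive, and each increases $\|f\|_\infty$ by at most $2\ell_0$. A cut does not decrease $M$. By Property~\ref{Prop:Loss}, a pivot decreases it by at most $2\eps$ for the members of a child. This proves (a).

For (b), follow $f$, $g$ and $j$ down from the root. At a cut, go to a half that contains the current position. At a pivot, go to the child that contains both members, or stop at the cell of the pivot. In a main child, move the position by $\kappa$, after reversing if the child is reversed. At a leaf, take an anchor that is used by the relevant member and contains the position. By~\eqref{Eq:Down}, the sum of \emph{any} two profiles at the current position never increases along this route. So the final cell covers $j$.

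\emph{Size.} Give a list $Y$ the weight $W_Y=|Y|^2+K\,S(Y)$ when it is active and $W_Y=2|Y|^2+K\,S(Y)$ when it is not, and likewise for $X$. Consider an inner node with $Y$ active. The weights of $X$ in the main children add up to at most $W_X$. The weights of $Y$ add up to at most $4|Y|^2+K\,S(Y)$ at a cut, and to at most $(1+2/\lam)|Y|^2+K\,S(Y)$ at a pivot. In both cases this is at most $(1+3/\lam)W_Y$. In the side child, $W_X$ is unchanged and
\[
W_Z\le2K|Z|^2\le8\lam^4|Y|^2/K\le\lam^{-108}W_Y.
\]
Let $\eta=1/108$, and define for each node
\[
\Phi=\sqrt\ell\,\bigl(W_X^{1/2-\eta}W_Y^{\eta}+W_X^{\eta}W_Y^{1/2-\eta}\bigr).
\]
By H\"older's inequality with the exponents $1/2$, $1/2-\eta$ and $\eta$, the values of $\Phi$ in the main children add up to at most $(1+3/\lam)\Phi$. The side child adds at most $\Phi/\lam$. So the sum of $\Phi$ over any level is at most $e^4$ times its value at the root, which is $\Oh(N\sqrt{\ell_0K})$.

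At an inner node we have $W_X\ge|X|^2$ and $W_Y\ge|Y|^2\ge\ell^{-18}|X|^2$. Hence the first term of $\Phi$ is at least $\ell^{1/2-18\eta}|X|=\ell^{1/3}|X|$, and similarly the second is at least $\ell^{1/3}|Y|$. So the cells of this node and of its leaf children have total size $\Oh(\Phi)$. Summing over the levels gives (c). If the root is a leaf, (c) is immediate.
\end{proof}

\subsection{The Labels}

Fix an integer $\rho\ge1$, the resolution. For a vertex $x$ of a sheet $G^\sigma$ and $0\le i\le k/\rho$, let $\delta_x(i)=\lceil d_\sigma(x,s_{\rho i})/\rho\rceil$. Consecutive values differ by at most 1. The profile of $x$ has length $2\lfloor k/\rho\rfloor$ and is given by
\[
f_x(2i)=2\delta_x(i),\qquad f_x(2i+1)=2\min(\delta_x(i),\delta_x(i+1))+1.
\]

The profiles of one sheet form a tame list. Indeed, the value of $f_x-f_{x'}$ at an odd position lies between the two neighbouring values, so an oscillation can be moved to even positions. There, Property~\ref{Prop:Cross} and the rounding allow a gap of at most $2(2/\rho+2)\le\eps$.

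For $x,y$ in sheets of the same barrier, the sum $f_x+f_y$ at an odd position is at least its value at one of the neighbouring positions. So $M(f_x,f_y)=2\min_i(\delta_x(i)+\delta_y(i))$.

Now fix a type, and write $f_u$ for the profile of $u^\sigma$ in $G^\sigma$ and $g_v$ for the profile of $v^{\sigma'}$ in $G^{\sigma'}$. Projecting by $\pi$ shows that $\rho M(f_u,g_v)/2\ge d(u,v)$. If $(u,v)$ has this type, Property~\ref{Prop:Lift} also gives
\begin{equation}\label{Eq:Up}
\rho M(f_u,g_v)/2\le d(u,v)+4+4\rho.
\end{equation}

\begin{lemma}\label{Lem:Type}
There is an integer $L=\Oh(\log n)$, $L\ge5$, depending only on $n$, such that every type has a family of cells whose members are vertices of $G$, with the following properties.
\begin{enumerate}
\item[(a)] If $u\in X_\tau$ and $v\in Y_\tau$, then $(\alpha_\tau(f_u)+\beta_\tau(g_v))/2\ge d(u,v)/\rho-(L-5)$.
\item[(b)] For every pair $(u,v)$ of this type and every position $j$, some cell with $u\in X_\tau$ and $v\in Y_\tau$ covers $j$.
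\item[(c)] Every vertex belongs to $\Ot(\sqrt{B/\rho+1})$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs of this type. For each $(u,v)\in E$, put one occurrence of $f_u$ into $X$ and one of $g_v$ into $Y$, and apply Lemma~\ref{Lem:Cells}. Here $N\le n^2$ and $\ell_0\le2n$, so $\lam=\Oh(\log n)$ and (a) holds for a suitable $L$.

Call an occurrence \emph{light} if the number of its cells is at most four times the average. At most $N/2$ of the $2N$ occurrences are not light, so for at least half of the pairs both occurrences are light. In each list, keep one light occurrence of every vertex that has one, and remove all other occurrences from the cells. Lemma~\ref{Lem:Cells}(b) applies to any two occurrences, so (b) now holds for at least half of $E$. Remove these pairs from $E$ and repeat. There are $\Oh(\log n)$ rounds, and we take the cells of all of them.
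\end{proof}

This proves the upper bound of Theorem~\ref{Th:Main} for $c\ge L+8$. Take $\rho=\lfloor c/(L+8)\rfloor$ and $B=\lceil n^{2/3}\rho^{1/3}\rceil$. A vertex $u$ stores its distances to the landmarks. It also stores $\alpha_\tau(f_u)$ for each cell with $u\in X_\tau$, and $\beta_\tau(g_u)$ for each cell with $u\in Y_\tau$, together with the name of the cell. Each entry has $\Oh(\log n)$ bits, so a label has $\Ot(n/B+\sqrt{B/\rho+1})=\Ot((n/c)^{1/3})$ bits.

The decoder considers the distances through the landmarks and, for each cell with $u\in X_\tau$ and $v\in Y_\tau$, the number $\rho(\alpha_\tau(f_u)+\beta_\tau(g_v))/2+\rho L$. It returns the smallest candidate, rounded down. By (a), no candidate is below $d(u,v)$. If $P_{uv}$ has a landmark, the answer is exact. Otherwise, apply (b) to a position that attains $M(f_u,g_v)$. By~\eqref{Eq:Up}, the resulting candidate is at most $d(u,v)+4+4\rho+\rho L\le d(u,v)+c$.

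\section{Final Scheme with Error 2}\label{Sec:Two}

From now on $\rho=1$ and $B=\lceil n^{2/3}\rceil$. We keep the cells of Lemma~\ref{Lem:Type}, but use them only to decide which exact distances to store.

The label of $u$ is a set of \emph{records} $(Z,j,d(u,z_j))$, where $Z$ is the name of a walk $(z_0,z_1,\ldots)$ in $G$. Given two labels, the decoder returns the minimum of
\begin{equation}\label{Eq:Decode}
d(u,z_j)+|j-j'|+d(v,z_{j'})
\end{equation}
over all pairs of records that name the same walk. This is never below $d(u,v)$, and it can be computed by sorting the records and scanning them. Each landmark is a walk of length 0, for which every vertex has a record. It remains to choose records for the pairs that have a type.

\subsection{Cheap Walks}

The following lemma adapts the layering of Thorup~\cite{Thorup04} to string graphs.

\begin{lemma}\label{Lem:Cheap}
Let $F$ be a string graph in which each direction of each edge has a cost in $[0,\Lambda]$. Call a walk \emph{cheap} if it uses an edge at every step and has total cost at most $\Lambda$. For any set $U$ of vertices, we can assign $\Oh(\log|U|)$ cheap walks to each vertex of $U$ so that every cheap walk between distinct $u,v\in U$ touches a walk assigned to both.
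\end{lemma}

\begin{proof}
We may assume that $F$ is connected. Let $V_0$ consist of one vertex $r$, and let $V_t=\emptyset$ for $t<0$. For odd $t>0$, let $V_t$ be the set of ends of the cheap walks that start in $V_{t-1}$. For even $t>0$, let $V_t$ be the set of starts of the cheap walks that end in $V_{t-1}$. Each $V_t$ induces a connected graph, and contains $V_{t-1}$ and all its neighbours.

Let $P$ be a cheap walk, and let $t$ be the least index such that $P$ has a vertex $x$ in $V_t$. One of $t+1,t+2$ is odd and the other is even, so the parts of $P$ before and after $x$ both lie in $V_{t+2}$. Thus $P$ lies in $V_{t+2}\setminus V_{t-1}$. In particular, it touches no walk inside $V_{t-2}$.

For each $t\ge0$, consider $F[V_{t+2}]$, with the host restricted to its regions. Every vertex of it is joined to $r$ by a route that consists of at most four cheap walks, some of them traversed backwards, and a possibly empty walk inside $V_{t-2}$. Fix a point $o\in R_r$. For each point $p$, take the route of a vertex whose region contains $p$, and let $\gamma^p$ run from $o$ to $p$ inside the regions of this route. Apply Lemma~\ref{Lem:Sep} to $U\cap(V_{t+2}\setminus V_{t-1})$, and replace each assigned point by the cheap walks of its route.

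The walk $P$ touches a route assigned to both its ends, and it can do so only on one of the cheap walks. Each vertex of $U$ takes part for at most three values of $t$.
\end{proof}

\subsection{Records of a Cell}

Fix a type and one of its cells $\tau$. Take disjoint copies of the sheets $G^\sigma$ and $G^{\sigma'}$, and denote their seam vertices by $s_i$ and $s'_i$. Define a potential by
\[
\phi(x)=-\alpha_\tau(f_x)/2\ \text{ on the first sheet},\qquad
\phi(x)=\beta_\tau(f_x)/2\ \text{ on the second sheet}.
\]
The profiles of adjacent vertices differ by at most 2 at each position, and $\alpha_\tau,\beta_\tau$ are non-expansive. So $\phi$ changes by at most 1 along any edge of a sheet.

Let $F_\tau$ consist of the two sheets and the edges $s_is'_i$ for all $i$ with $|\phi(s_i)-\phi(s'_i)|\le L$. This is a string graph. To see this, draw the two hosts so that the empty sides of the two copies of $\gamma$ face each other, reflecting one host if needed. For each added edge, connect the two copies of the first point of $\gamma_i$ through a new point, which belongs only to the regions of $s_i$ and $s'_i$. The map $\pi$ still sends walks of $F_\tau$ to walks of $G$.

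Give a step from $x$ to $y$ the cost $|1+\phi(x)-\phi(y)|$, which is at most $\Lambda=L+1$. Along any part of a cheap walk, the gain in potential differs from the number of steps by at most $\Lambda$. The sheets have diameter $\Oh(n)$, so cheap walks have length $\Oh(n)$. Apply Lemma~\ref{Lem:Cheap} to $F_\tau$, where $U$ consists of the vertices $u^\sigma$ of the first sheet for $u\in X_\tau$, and the vertices $v^{\sigma'}$ of the second sheet for $v\in Y_\tau$.

A \emph{track} is a walk $(z_0,z_1,\ldots)$ in $G$ together with a number $\psi$, its offset. We think of $\psi+j$ as a prediction of the potential at $z_j$. Each assigned cheap walk $C$ yields at most five tracks.
\begin{enumerate}
\item The walk $\pi(C)$, whose offset is the potential of the first vertex of $C$.
\item Let $J_C$ be the set of indices $j$ such that $s'_j$ is within distance 2 of $C$ in $F_\tau$. If it is nonempty, let $j^-$ and $j^+$ be its least and greatest elements. For each $j_0\in\{j^-,j^+\}$ we take $Q$ in each of its two directions, with the offset that makes the prediction at $q_{j_0}$ equal to $\phi(s'_{j_0})$.
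\end{enumerate}

For every track that comes from a walk assigned to it, a member of the cell stores the following records.
\begin{itemize}
\item A vertex $u\in X_\tau$ takes each integer $\theta$ within $6L+11$ of $\psi-\phi(u^\sigma)$, and stores the record of the \emph{least} $j$ with $d(u,z_j)-j=\theta$, if there is one.
\item A vertex $v\in Y_\tau$ takes each integer $\theta$ within $6L+11$ of $\phi(v^{\sigma'})-\psi$, and stores the record of the \emph{greatest} $j$ with $d(v,z_j)+j=\theta$, if there is one.
\end{itemize}
A vertex stores $\Oh(\log^2n)$ records per cell, and it belongs to $\Ot(\sqrt B)$ cells over all types. The total number of records is polynomial in $n$, so names of walks, indices and distances all take $\Oh(\log n)$ bits. Each label therefore has $\Ot(n/B+\sqrt B)=\Ot(n^{1/3})$ bits.

\begin{lemma}\label{Lem:Two}
For all distinct $u,v$, the decoder returns at most $d(u,v)+2$.
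\end{lemma}

\begin{proof}
This is clear if $P_{uv}$ has a landmark. Otherwise, take the type of $(u,v)$ and the two walks of Property~\ref{Prop:Lift}. By Lemma~\ref{Lem:Type}(b), some cell $\tau$ with $u\in X_\tau$ and $v\in Y_\tau$ covers the position $2i$. Join the two walks into the sequence
\[
\widetilde P=(x_0,\ldots,x_t,\ s_i,\ s'_i,\ldots,s'_{i'},\ y_{t'},\ldots,y_m),
\]
which has at most $d(u,v)+5$ steps.

\emph{The sequence $\widetilde P$ is a cheap walk of $F_\tau$.} The profiles of $s_i$ and $s'_i$ vanish at position $2i$, and $\tau$ covers this position, so $\phi(s'_i)-\phi(s_i)\le0$. Hence $1+\phi(x)-\phi(y)\ge0$ for every step $x\to y$ of $\widetilde P$. By Lemma~\ref{Lem:Type}(a), these numbers add up to at most
\[
d(u,v)+5-\bigl(\phi(v^{\sigma'})-\phi(u^\sigma)\bigr)\le L.
\]
In particular $|\phi(s_i)-\phi(s'_i)|\le L$, so $s_is'_i$ is an edge of $F_\tau$, and $\widetilde P$ has cost at most $L$.

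\emph{A track passes next to $P_{uv}$.} By Lemma~\ref{Lem:Cheap}, $\widetilde P$ touches a cheap walk $C$ assigned to both its ends. We claim that there are a track of $C$, an index $j^*$ on it, and a vertex $x$ of $\widetilde P$ such that
\begin{equation}\label{Eq:Hit}
d(z_{j^*},P_{uv})\le1,\qquad d(z_{j^*},\pi(x))\le1,\qquad|\psi+j^*-\phi(x)|\le5L+5.
\end{equation}

Suppose first that the vertex of $C$ with index $j^*$ is equal or adjacent to a vertex $x$ among $x_0,\ldots,x_t,y_{t'},\ldots,y_m$. Then $\pi(x)$ lies on $P_{uv}$. The track $\pi(C)$ satisfies~\eqref{Eq:Hit}, since its prediction is off by at most $\Lambda$ and one edge changes $\phi$ by at most $L$.

Otherwise $C$ touches one of $s_i,s'_i,\ldots,s'_{i'}$, so $J_C$ has an element between $i$ and $i'$, inclusive. Call the interval between two indices $a,b$ \emph{steep} if
\[
|\phi(s'_a)-\phi(s'_b)|\ge|a-b|-(5L+5).
\]
As $\phi$ changes by at most 1 per step of the seam, every subinterval of a steep interval is steep. The interval between $i$ and $i'$ is steep, because $\widetilde P$ is cheap. So is $[j^-,j^+]$. Indeed, take vertices of $C$ within distance 2 of $s'_{j^-}$ and of $s'_{j^+}$, and let them be $l$ steps apart on $C$. Since $Q$ is a shortest path,
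\[
j^+-j^-\le l+4\le|\phi(s'_{j^+})-\phi(s'_{j^-})|+4L+\Lambda+4.
\]
Let $j_0$ be whichever of $j^-,j^+$ is closer to $i$. If $j^-\le i\le j^+$, the interval between $i$ and $j_0$ lies in $[j^-,j^+]$. If not, it lies between $i$ and $i'$. In both cases it is steep. Direct $Q$ so that, of $q_i$ and $q_{j_0}$, the one whose seam vertex on the second sheet has the larger potential comes later, breaking a tie arbitrarily. The track with this direction and this $j_0$ predicts $\phi(s'_i)$ at $q_i$ up to $5L+5$. Moreover, $q_i$ is equal or adjacent to the vertex $\pi(x_t)$ of $P_{uv}$. So~\eqref{Eq:Hit} holds with $z_{j^*}=q_i$ and $x=s'_i$.

\emph{The records find it.} Let $\widetilde P$ have $l_1$ steps before $x$ and $l_2$ steps after it. Then $d(u,\pi(x))\le l_1$ and $d(\pi(x),v)\le l_2$. As $l_1+l_2\le d(u,v)+5$, each of these bounds is tight up to 5. As $\widetilde P$ has cost at most $L$, the numbers $l_1$ and $l_2$ are within $L$ of $\phi(x)-\phi(u^\sigma)$ and $\phi(v^{\sigma'})-\phi(x)$, respectively. Together with~\eqref{Eq:Hit}, this shows that
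\[
\theta=d(u,z_{j^*})-j^*\qquad\text{and}\qquad\theta'=d(v,z_{j^*})+j^*
\]
are within $6L+11$ of $\psi-\phi(u^\sigma)$ and $\phi(v^{\sigma'})-\psi$, respectively. So on this track $u$ has a record with $j\le j^*$ and $d(u,z_j)-j=\theta$, and $v$ has a record with $j'\ge j^*$ and $d(v,z_{j'})+j'=\theta'$. For these two records, \eqref{Eq:Decode} equals
\[
\theta+\theta'=d(u,z_{j^*})+d(z_{j^*},v).
\]
This is at most $d(u,v)+2$, because $z_{j^*}$ is within distance 1 of a shortest path from $u$ to $v$.
\end{proof}

This proves the first statement of Theorem~\ref{Th:Main}. It also proves the upper bound for $2\le c<L+8$, since then $n^{1/3}=\Ot((n/c)^{1/3})$.

\subsection{Lower Bounds}\label{Sec:Lower}

Gavoille et al.~\cite{GPPR04} proved that exact distance labels for unweighted planar graphs on $N$ vertices need $\Omega(N^{1/3})$ bits. Replace every edge of such a graph by a path of length $c+1$. The result is planar, hence a string graph, and has $\Oh(cN)$ vertices. Distances between original vertices are multiples of $c+1$, so estimates with additive error $c$ determine them. This gives the bound $\Omega((n/c)^{1/3})$ and completes the proof of Theorem~\ref{Th:Main}.

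Finally, we show that some error is necessary.

\begin{property}
Exact distance labels need $\Omega(n)$ bits for string graphs, and $\Omega(\sqrt n)$ bits for intersection graphs of chords of a circle.
\end{property}

\begin{proof}
In both cases we encode an arbitrary binary $N\times N$ matrix $A$ in the distances between vertices $u_1,\ldots,u_N$ and $v_1,\ldots,v_N$. One of these $2N$ labels then needs $\Omega(N)$ bits.

For string graphs, let the host be a star with $N$ leaves. The region of $v_j$ is the $j$th leaf, and the region of $u_i$ is the centre together with the leaves $j$ with $A_{ij}=1$. Then $n=2N$, and $d(u_i,v_j)=1$ exactly when $A_{ij}=1$.

For chords, take $2N$ disjoint arcs of a circle, and let the $u_i$ and $v_j$ be the chords that join the ends of these arcs. Whenever $A_{ij}=1$, add a chord from the interior of the arc of $u_i$ to the interior of the arc of $v_j$. Then $n\le N^2+2N$, and $d(u_i,v_j)=2$ exactly when $A_{ij}=1$.
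\end{proof}

\section{Conclusion}

For every additive error $c\ge2$, string graphs have distance labels as short as those of planar graphs, up to polylogarithmic factors. We have not tried to optimise these factors, and their exponent in our proof is large. Three questions remain. What is the optimal size for additive error 1? Does the bound $\Ot(n^{1/3})$ for error 2 extend to all classes that exclude an induced minor, where $\Ot(\sqrt n)$ is known~\cite{FKLL26}? And do unit disk graphs have exact labels of size $\Ot(n^{1/3})$?

\begin{thebibliography}{99}

\bibitem{AJ26} S.~Alstrup and M.~V.~Jensen. Near-optimal distance labeling for unweighted planar graphs. arXiv:2612.41099, 2026.

\bibitem{ABT24} B.~Aronov, M.~de Berg, and L.~Theocharous. A clique-based separator for intersection graphs of geodesic disks in $\mathbb R^2$. arXiv:2403.04905, 2024.

\bibitem{Baker94} B.~S.~Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.

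\bibitem{BJL25} M.~de Berg, B.~M.~P.~Jansen, and J.~S.~K.~Lamme. Star-based separators for intersection graphs of $c$-colored pseudo-segments. arXiv:2511.05371, 2025.

\bibitem{CG09} J.~Chalopin and D.~Gon\c{c}alves. Every planar graph is the intersection graph of segments in the plane. In \emph{STOC}, 2009.

\bibitem{CCTZ25} H.-C.~Chang, J.~Conroy, Z.~Tan, and D.~W.~Zheng. $O(1)$-distortion planar emulators for string graphs. Preprint, 2025.

\bibitem{Davies25} J.~Davies. String graphs are quasi-isometric to planar graphs. Preprint, 2025.

\bibitem{FKLL26} A.~Filtser, N.~Karol, H.~Le, and F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513, 2026.

\bibitem{GPPR04} C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53:85--112, 2004.

\bibitem{GJ25} P.~Gawrychowski and W.~Janczewski. Optimal distance labeling for permutation graphs. In \emph{ICALP}, 2025. arXiv:2407.12147.

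\bibitem{Gromov10} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.}, 20(2), 2010.

\bibitem{HW24} M.~He and K.~Wu. Closing the gap: Minimum space optimal time distance labeling scheme for interval graphs. In \emph{CPM}, 2024.

\bibitem{Koebe36} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.}, 88, 1936.

\bibitem{Lee17} J.~R.~Lee. Separators in region intersection graphs. In \emph{ITCS}, 2017.

\bibitem{LP19} J.~Li and M.~Parter. Planar diameter via metric compression. In \emph{STOC}, 2019.

\bibitem{LT79} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{Peleg05} D.~Peleg. Informative labeling schemes for graphs. \emph{Theor. Comput. Sci.}, 340(3), 2005.

\bibitem{RA26} N.~Rotbart and D.~Adjiashvili. Planar distance and routing labels with $\tilde O(n^{1/3})$ bits. arXiv:2612.42316, 2026.

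\bibitem{RW26} N.~Rotbart and O.~Weimann. \~Optimal facial distance labeling in planar graphs. arXiv:2611.11479, 2026.

\bibitem{Thorup04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 51(6), 2004.

\end{thebibliography}

\end{document}
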